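\documentclass[11pt, a4paper, leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,enumitem}
\setlist[enumerate,1]{label=(\arabic*)}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\PP}{\mathbb P}\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathbb F}\newcommand{\fS}{\mathfrak S}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
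\newcommand{\bz}{\mathbf z}\newcommand{\bw}{\mathbf w}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Db}{D^b}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\Im}{\operatorname{Im}}\renewcommand{\Re}{\operatorname{Re}}

\title{A note on descent of stability conditions along finite morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove descent of Bridgeland stability conditions along finite covers that need not be Galois. For a finite surjection from an abelian variety to a smooth variety, the stability conditions with central charge $\int e^{-B-i\omega}\ch$ descend whenever $B$ and $\omega$ come from the base; in the Galois case, all invariant stability conditions descend. At large volume, semistability is preserved by every smooth finite cover of a variety with nef tangent bundle.
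\end{abstract}

\maketitle

Let $C$ be an elliptic curve. Cheng \cite[Theorem~1]{Che26a} proved that every $\fS_n$-invariant stability condition on $\Db(C^n)$ descends to $\Sym^nC$. Here a stability condition on $X$ \emph{descends} along a finite surjection $f\colon X\to Y$ if one obtains a stability condition on $Y$ by calling $\cE$ semistable of phase $\phi$ whenever $f^*\cE$ is. For $Y=X/G$, this means that the induced stability condition on $\Db([X/G])$ restricts to the pullback of $\Db(Y)$. Cheng's theorem gives a second route to the stability conditions on $\PP^n$ that Li \cite[Theorem~6.3]{Li26} obtained by descent along the Galois cover $C^n\to\PP^n$. Li's descent has since been extended to arbitrary fields \cite{LLL26} and to products of projective spaces \cite{GRRZ26}.

Each of these arguments uses a particular reflection group. Slope semistability, on the other hand, is preserved by all finite covers in characteristic zero. We show that the group can be dispensed with for Bridgeland stability too.

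A \emph{complexified ample class} on $X$ is a class $\Omega=B+i\omega\in N^1(X)_\CC$ with $\omega$ ample. Put
\[
Z_\Omega(\cF)=\int_Xe^{-\Omega}\ch(\cF).
\]
Deforming Li's construction gives a canonical geometric stability condition $\sigma_X^\Omega$ with central charge $Z_\Omega$ whenever $\Omega$ is \emph{large} (Definition~\ref{def:large}). Largeness depends only on $(X,\Omega)$, and for given $\omega$ the class $B+it\omega$ is large for all $B$ once $t\gg0$. On an abelian variety, isogenies extend the definition to every $\Omega$. On $C^n$ this includes the family $\sigma_{a,b}$ used in \cite{Li26,Che26a}.

\begin{theorem}\label{thm:abelian}
Let $f\colon A\to Y$ be a finite surjective morphism from an abelian variety to a smooth projective variety.
\begin{enumerate}
\item If $f$ is Galois with group $G$, then every $G$-invariant stability condition on $\Db(A)$ descends along $f$.
\item For arbitrary $f$ and every complexified ample class $\Omega$ on $Y$, the stability condition $\sigma_A^{f^*\Omega}$ descends along $f$. The result $\sigma_Y^\Omega$ is independent of $A$ and $f$.
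\end{enumerate}
\end{theorem}

Cheng's theorem is the case $(A,G)=(C^n,\fS_n)$ of (1). For $Y=\PP^n$, part (2) says that Li's family is obtained from every finite map of every abelian $n$-fold to $\PP^n$. In particular, let $h$ be the hyperplane class and let $g\colon\PP^n\to\PP^n$ be any morphism given by forms of degree $d\geq1$. Then, for all $z$ in the upper half-plane $\HH$, an object $\cE$ is $\sigma^{zh}_{\PP^n}$-semistable if and only if $g^*\cE$ is $\sigma^{dzh}_{\PP^n}$-semistable.

At large volume, the source of the cover can be arbitrary.

\begin{theorem}\label{thm:nef}
Let $f\colon X\to Y$ be a finite surjective morphism of smooth projective varieties, and let $\Omega$ be a complexified ample class on $Y$ such that $f^*\Omega$ is large. Assume that
\begin{enumerate}
\item $T_Y$ is nef and $\Omega$ is large, or
\item $Y$ is a finite image of an abelian variety.
\end{enumerate}
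Then $\sigma_X^{f^*\Omega}$ descends to $\sigma_Y^\Omega$. Thus $\cE\in\Db(Y)$ is semistable of phase $\phi$ if and only if $f^*\cE$ is.
\end{theorem}

Case (1) includes all homogeneous projective varieties. The volume conditions are imposed on $X$ and $Y$ separately and do not otherwise involve $f$. The hypothesis on $Y$ cannot be omitted, even for symmetric products.

\begin{corollary}\label{cor:sym}
Let $C$ be a smooth projective curve, let $n\geq2$, and let $\Omega$ be a complexified ample class on $\Sym^nC$. For $t\gg0$, the stability condition $\sigma_{C^n}^{tf^*\Omega}$ descends along $f\colon C^n\to\Sym^nC$ if and only if $C$ has genus at most one.
\end{corollary}

The proof of Theorem~\ref{thm:nef} has two steps. First, the change of phases caused by any finite cover tends to zero as the volume tends to infinity. Second, we reduce modulo $p$, where Frobenius commutes with $f$ and multiplies $\Omega$ by $p$. When the tangent bundle is nef, this turns the asymptotic statement into an exact one.

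\begin{remark}
For tilt stability, preservation under \'etale covers is proved in \cite{BMS16}, and \cite{HP24} shows for ramified covers that semistability of $f^*\cE$ implies that of $\cE$. Our Frobenius estimate is modelled on the theorem of Mehta and Ramanathan \cite{MR83} for slope stability. Frobenius has been used to prove inequalities for tilt-semistable objects in \cite{Sun20,LLPZ26}.

The construction of $\sigma^\Omega_X$ is included because we need estimates that are uniform in $p$. It follows \cite{Li26,LLL26,GRRZ26}; see also \cite{Che26b} for the support property and \cite{OAI26} for these central charges on threefolds with trivial canonical bundle.

For non-Galois covers we treat only the stability conditions $\sigma^\Omega$. We do not know whether Theorem~\ref{thm:abelian}(2) extends to every stability condition with central charge $\int f^*\gamma\cdot\ch$, where $\gamma\in H^*(Y,\CC)$.
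\end{remark}

Varieties are smooth, projective and connected, and are defined over $\CC$ unless another algebraically closed field $k$ is specified. Functors are derived. Stability conditions are numerical and satisfy the support property for some finite rank lattice. In statements about descent, we ignore positive rescalings of the central charge. Our sign for $Z_\Omega$ gives skyscraper sheaves phase $0$, which differs from \cite{Li26} by a shift.

\section*{Proof of Theorem~\ref{thm:abelian} for Galois covers}

We begin with notation for the effect of a functor on phases.

\begin{definition}
Let $\Phi$ be a triangulated functor between categories with slicings $\cP$ and $\cP'$. Let $\lambda^\pm(\Phi)\in[0,\infty]$ be the least numbers such that
\[
\Phi\,\cP(\phi)\subset\cP'[\phi-\lambda^-(\Phi),\ \phi+\lambda^+(\Phi)]\qquad\text{for all }\phi,
\]
and put $\|\Phi\|=\max\lambda^\pm(\Phi)$. For a sheaf $V$, we write $\lambda^\pm(V)$ and $\|V\|$ for the invariants of $-\otimes V$. As in \cite{Che26a}, a stability condition $(\cP',Z')$ \emph{restricts} along a conservative functor $\Phi$ if $(\Phi^{-1}\cP',Z'\circ\Phi)$ is a stability condition. Descent is restriction along $f^*$.
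\end{definition}

These invariants are subadditive under composition, and $\|\id\|$ is Bridgeland's distance $d(\cP,\cP')$. If $\Phi\dashv\Psi$, then $\lambda^-(\Phi)=\lambda^+(\Psi)$. For a finite surjection $f$ we have $f^*\dashv f_*\dashv\omega_f\otimes f^*$, and hence
\begin{equation}\label{eq:adj}
\|f^*\|\leq\|f_*\|+\|\omega_f\|,\qquad \|f_*\|\leq\|f^*\|+\|\omega_f\|.
\end{equation}
We use the following known facts, over any algebraically closed field.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:def} Two pre-stability conditions with the same central charge and at distance $<1$ coincide. Let $(\cP,Z)$ be supported on $\Lambda$, let $\eps<1/8$, and let $W\colon\Lambda\to\CC$ satisfy $|W-Z|<\sin(\pi\eps)|Z|$ on semistable objects. Then there is a stability condition with central charge $W$ at distance $\leq\eps$. See \cite[Lemma~6.4, Theorem~7.1]{Bri07} and \cite[Lemma~4.5]{Bri08}.
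\item\label{F:mass} The mass $m(\cF)$, the sum of $|Z|$ over the HN factors of $\cF$, is subadditive in distinguished triangles \cite[Proposition~3.3]{Ike21}.
\item\label{F:pol} Let $f$ be finite. A stability condition restricts along $f_*$ if $\lambda^-(f_*\cO)=0$. It descends along $f$ if $f$ is surjective and $\lambda^+(f^*f_*)=0$. See \cite[Theorem~2.1.2, Corollary~2.2.2]{Pol07} and \cite[Proposition~3.4]{Li26}.
\item\label{F:inv} Stability conditions on an abelian variety are invariant under translations and under $\Pic^0$ \cite[Theorem~3.5.1]{Pol07}.
\item\label{F:uniq} On a product of curves of positive genus, skyscraper sheaves are always stable of a common phase, and a stability condition is determined by this phase and its central charge \cite{FLZ22}, \cite[Theorem~1.1]{LMP25}.
\end{enumerate}
If $u$ is an isogeny, possibly inseparable, a composition series of $\cO_{\ker u}$ exhibits $u^*u_*\cF$ as an iterated extension of translates of $\cF$. By \ref{F:pol} and \ref{F:inv}, \emph{every stability condition descends along an isogeny}.

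The next lemma is a variant of \cite[Lemma~2.3]{Li26} and \cite[Theorem~1.7]{Che25}.

\begin{lemma}\label{lem:bayer}
Let $D$ be a fiber of a surjection $u\colon A\to C$ from an abelian variety to an elliptic curve over $k$. For every stability condition on $A$, we have $\lambda^+(\cO(-D))=0$ and $\lambda^-(\cO_D)=0$.
\end{lemma}

\begin{proof}
Let $D=u^{-1}(x)$, $\cG\in\cP(>\phi)$ and $\cF\in\cP(\leq\phi)$. Write $\cK=u_*\mathcal Hom(\cG,\cF)=\bigoplus\cK^i[-i]$ with sheaves $\cK^i$. By \ref{F:inv}, $H^{\leq0}(\cK\otimes L)=0$ for all $L\in\Pic^0(C)$. For $i<0$, the Fourier--Mukai transform of $\cK^i$ therefore vanishes, so $\cK^i=0$. Moreover $H^0(\cK^0)=0$, so $\cK^0$ is torsion free. It follows that $H^0(\cK(-x))=H^{-1}(\cK(x))=0$, that is,
\[
\Hom(\cG,\cF(-D))=\Hom(\cG,\cF(D)[-1])=0 .
\]
Thus $\lambda^+(\cO(-D))=0$ and $\lambda^-(\cO(-D))=\lambda^+(\cO(D))\leq1$. The latter gives $\lambda^-(\cO_D)=0$.
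\end{proof}

As in \cite{Che26a}, we now test descent one reflection at a time. No semiorthogonal decomposition is needed.

\begin{proposition}\label{prop:galois}
Let a finite group $G$, of order invertible in $k$, act faithfully on $X$ with smooth quotient $f\colon X\to Y$. Let $\sigma$ be a $G$-invariant stability condition with $\lambda^+(\cO(-D))=0$ for every irreducible component $D$ of the ramification divisor. Then $\sigma$ descends along $f$.
\end{proposition}

\begin{proof}
By \cite[Proposition~2.2.3]{Pol07} or \cite{MMS09}, $\sigma$ restricts along the forgetful functor from $\Db([X/G])$. Let $\bar f\colon[X/G]\to Y$ be the coarse moduli map, and let $\cE$ be in the image of the fully faithful functor $\bar f^*$. Consider the equivariant triangle
\[
\cE'\to\cE\to\cE'',\qquad\cE'\in\cP(>\phi),\quad\cE''\in\cP(\leq\phi).
\]
We have to show that $\cE'$ is in the image of $\bar f^*$.

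Suppose that $1\neq s\in G$ fixes a prime divisor $i\colon D\hookrightarrow X$ pointwise. Then $i^*\cE'$ splits into eigenobjects of $s$. Let $\cN$ be the sum of those with eigenvalue $\neq1$. As $s$ acts trivially on $i^*\cE$, the object $\cN[1]$ is a summand of $i^*\cE''$. The triangle
\[
\cE''\to i_*i^*\cE''\to\cE''(-D)[1]
\]
shows that $i_*i^*\cE''\in\cP(\leq\phi+1)$, whence $i_*\cN\in\cP(\leq\phi)$. Therefore $\Hom(i^*\cE',\cN)=\Hom(\cE',i_*\cN)=0$, and $\cN=0$.

Since $Y$ is smooth, the Chevalley--Shephard--Todd theorem says that each stabilizer $G_x$ is generated by such elements $s$ with $x\in D$. So $G_x$ acts trivially on the derived fiber of $\cE'$ at $x$. We conclude by Kempf's criterion (compare \cite{Nev08}). Indeed, the terms of a $G_x$-equivariant minimal free model of $\cE'$ over $\widehat\cO_{X,x}$ have invariant bases, so its differentials are defined over $\widehat\cO_{X,x}^{G_x}=\widehat\cO_{Y,f(x)}$. Hence $\bar f^*\bar f_*\cE'\to\cE'$ is an isomorphism.
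\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}(1)]
An automorphism of the variety $A$ has the form $x\mapsto\alpha(x)+x_0$ with $\alpha$ a homomorphism, so its fixed locus is a fiber of $\alpha-1$. Each component of the ramification divisor is thus a translate of an abelian subvariety $A_0$ of codimension one, that is, a fiber of $A\to A/A_0$. Apply Lemma~\ref{lem:bayer} and Proposition~\ref{prop:galois}.
\end{proof}

\section*{Construction of the stability conditions}

Let $\operatorname{char}k\neq2$, and let $C$ be the elliptic curve $y^2=x^3-x$. Let $D_i\subset C^N$ be a fiber of the $i$-th projection. For $\bz\in\HH^N$ put $Z_\bz=Z_{\sum z_iD_i}$. This is affine in each $z_i$, and its coefficients define a homomorphism from $K_0(C^N)$ to $\Lambda=(\ZZ^2)^{\otimes N}$. Let $\delta(\bz,\bz')$ be the sum of the distances from $z_i$ to $z_i'$ in the metric $|dz|/\Im z$. For a variety defined over $\FF_p$ and a power $q$ of $p$, we denote by $\Fr_q$ the $k$-linear $q$-Frobenius endomorphism.

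The next lemma collects properties of Liu's stability conditions. Compare \cite[Theorem~2.4]{CF26} for (2), and \cite[Theorem~1.3]{LLL26} for (4).

\begin{lemma}\label{lem:CN}
For every $\bz\in\HH^N$ there is a unique stability condition $\tau^\bz$ on $C^N$, supported on $\Lambda$, with central charge $Z_\bz$ and skyscraper sheaves of phase $0$. It has the following properties.
\begin{enumerate}
\item Tensoring by an exterior product of line bundles of degrees $\mathbf d$ takes $\tau^\bz$ to $\tau^{\bz+\mathbf d}$. In characteristic $p$, we have $\|\Fr_q^*\|=0$ as a functor from $\tau^\bz$ to $\tau^{q\bz}$.
\item With $\delta=\delta(\bz,\bz')$, we have
\[
d(\tau^\bz,\tau^{\bz'})\leq\delta,\qquad m_{\bz'}\leq e^\delta m_\bz,\qquad|Z_{\bz'}-Z_\bz|\leq(e^\delta-1)m_\bz .
\]
\item If $\cF$ is $\tau^\bz$-semistable of phase $\phi$ and $L\in\Pic^d(C)$, then $\cF\boxtimes L$ is $\tau^{(\bz,w)}$-semistable of phase $\phi+\frac1\pi\arg(d-w)$, where $\arg\in(-\pi,0)$.
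\item There is a constant $\kappa(\bz)$, independent of $k$, such that $\kappa(\bz)m_\bz(\cF)\geq\max\{1,\dim H^*(\cF)\}$ for all $\cF\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Uniqueness is \ref{F:uniq}. The set $U$ of $\bz$ for which $\tau^\bz$ exists is nonempty by \cite{Liu21} and \cite[Theorem~4.5]{LMP25}; see \cite[Section~4]{LLL26} for arbitrary fields. By \ref{F:def} and \ref{F:uniq}, $U$ is open and $\tau^\bz$ is continuous on it.

Fix $i$. On the $i$-th factor, consider the twists by $\cO(\pm D_i)$, the Fourier--Mukai transform, and pullback by multiplication by $2$. These functors $\Phi$ satisfy
\begin{equation}\label{eq:equivariance}
Z_{g\bz}\circ\Phi=c(z_i)\,Z_\bz,\qquad c\text{ nowhere zero on }\HH,
\end{equation}
where $g$ replaces $z_i$ by $z_i\pm1$, $-1/z_i$ and $4z_i$ respectively. Every stability condition restricts along each $\Phi$. So if $g\bz\in U$, then $\bz\in U$, and $\tau^{g\bz}$ restricts to $\tau^\bz$ up to the action of $\CC$. The monoid generated by these $g$ contains $z\mapsto z/4$, so it is a group $\Gamma$. It is dense in $\mathrm{PSL}_2(\RR)$, since it contains the dyadic translations and their conjugates by $z\mapsto-1/z$. Every $\Gamma^N$-orbit therefore meets $U$, and $U=\HH^N$.

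(1) This follows from uniqueness, since $\Fr_q$ is an isogeny and $Z_{q\bz}\circ\Fr_q^*=q^NZ_\bz$.

(2) We first prove a form of Liu's inequality: for $\tau^\bz$-semistable $\cF$,
\begin{equation}\label{eq:liu}
|\partial Z_\bz(\cF)/\partial z_i|\leq|Z_\bz(\cF)|/\Im z_i .
\end{equation}
We may assume that the derivative is nonzero. As a function of the $i$-th variable, $Z(\cF)$ then has one root $\zeta\neq z_i$, and we need $\zeta\notin\HH$. By Lemma~\ref{lem:bayer}, the largest phase of an object does not increase when $z_i$ is replaced by $z_i+1$. Pulling back by multiplication by $2^l$ on the $i$-th factor gives the same for $z_i+4^{-l}$. Letting $l\to\infty$, we find that the logarithmic derivative $1/(z_i-\zeta)$ has imaginary part $\leq0$, that is, $\Im\zeta\leq\Im z_i$. Suppose that $\zeta\in\HH$. By \eqref{eq:equivariance}, the same argument gives $\Im g\zeta\leq\Im gz_i$ for all $g\in\Gamma$, hence for all $g\in\mathrm{PSL}_2(\RR)$. This is impossible for distinct points of $\HH$.

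For $\bz'$ near $\bz$, \eqref{eq:liu} and the support property give $|Z_{\bz'}-Z_\bz|\leq(\delta+O(\delta^2))|Z_\bz|$ on $\tau^\bz$-semistable objects. By \ref{F:def}, $\pi d(\tau^\bz,\tau^{\bz'})\leq\delta+O(\delta^2)$. It follows that $m_{\bz'}\leq(1+\delta+O(\delta^2))m_\bz$, first on semistable objects and then, by \ref{F:mass}, on all objects. Integrating along a geodesic eliminates the quadratic terms and gives the first two inequalities. The third follows by summing \eqref{eq:liu} over HN factors and integrating.

(3) By Lemma~\ref{lem:bayer} and \ref{F:pol}, $\tau^{(\bz,w)}$ restricts along $-\boxtimes\cO_0$ for every $w$. The restriction is $\tau^\bz$ by uniqueness. After a Fourier--Mukai transform and a twist in the last factor, we see that $\cF\boxtimes L$ is semistable of phase $\phi+\theta$, with $\theta$ independent of $\cF$ and $\phi$. The central charge determines $\theta$ modulo $2$. The nonzero maps $\cO_x\boxtimes L\to\cO_x\boxtimes\cO_0\to\cO_x\boxtimes L[1]$ show that $-1\leq\theta\leq0$.

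(4) The Koszul resolution of $\cO_x$, together with (1) and (2), bounds $m_\bz(\cF\otimes\cO_x)$ by a constant times $m_\bz(\cF)$. The former is the total dimension of the derived fiber of $\cF$ at $x$, which is at least $1$ for some $x$. Applying the same bound to the Fourier--Mukai transform of $\cF$ at $x=0$ controls $H^*(\cF)$.
\end{proof}

Let $\PP=\prod_{j=1}^r\PP^{n_j}$, with dimension $N$, hyperplane classes $h_j$ and $\cO(1)=\cO(\sum h_j)$. Assume that $\operatorname{char}k$ is zero or exceeds $\max\{2,N\}$. Let $\varpi\colon C^N\to\PP$ be the quotient by $\prod_j(\ZZ/2\ZZ)^{n_j}\rtimes\fS_{n_j}$. For $\bz\in\HH^r$, the stability condition on $C^N$ attached to $\varpi^*\sum z_jh_j$ is invariant by uniqueness. It descends by Lemma~\ref{lem:bayer} and Proposition~\ref{prop:galois}. We call the result $\tau^\bz_\PP$, with central charge normalized to be $Z_{\sum z_jh_j}$. Properties (1)--(3) of Lemma~\ref{lem:CN} pass to $\PP$. In particular, with $a=a(\bz)\coloneqq\min_j\Im z_j$,
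\begin{equation}\label{eq:twist}
\begin{gathered}
\|\cO(d)\|\leq N|d|/a,\qquad m(\cF(d))\leq e^{N|d|/a}m(\cF),\\
|Z(\cF(d))-Z(\cF)|\leq(e^{N|d|/a}-1)\,m(\cF).
\end{gathered}
\end{equation}

On an $n$-dimensional variety, $\mathrm{Ext}^{n+1}$ vanishes between sheaves. So a sheaf is a direct summand of the part in degrees $[-n,0]$ of any left resolution. Resolve a vector bundle $V$ and its dual by sums of powers of an ample line bundle $\cO(1)$, and use $\lambda^+(V)=\lambda^-(V^\vee)$. We obtain a constant $\kappa_V$ such that, for every slicing,
\begin{equation}\label{eq:bundle}
\|V\|\leq\kappa_V\|\cO(1)\|,\qquad\|\Fr_p^*V\|\leq p\,\kappa_V\|\cO(1)\| .
\end{equation}
The second inequality applies when the polarized variety is defined over $\FF_p$, and follows by pulling back the resolutions.

We now set up reduction modulo $p$. Let $R\subset\CC$ be a finitely generated subring over which the varieties, morphisms and embeddings under consideration are defined. For $0\neq s\in R$, the ring $R[1/s]$ maps to a number field, and hence to $\FF_p$ for almost all primes $p$ that split in that field. So we can choose homomorphisms $R\to\FF_{p_\nu}$, for $\nu\geq1$, such that each nonzero element is killed by only finitely many of them. Put $k_\nu=\overline\FF_{p_\nu}$. Fix a nonprincipal ultrafilter on the indices; \emph{almost all $\nu$} means all $\nu$ in some member of it.

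The ultraproduct of the $k_\nu$ is algebraically closed, contains $R$ and has the cardinality of the continuum. We identify it with $\CC$ as an $R$-algebra. By spreading out, each $\cF\in\Db(X)$ has reductions $\cF_\nu\in\Db(X_\nu)$, well defined for almost all $\nu$. By generic base change,
\begin{equation}\label{eq:ultra}
\Hom(\cF,\cG)\text{ is the ultraproduct of the spaces }\Hom(\cF_\nu,\cG_\nu).
\end{equation}
Intersection numbers, and numerical relations among finitely many divisors, are preserved for almost all $\nu$.

Fix a closed embedding $\iota\colon X\hookrightarrow\PP$, and let $n=\dim X\geq1$. In Propositions~\ref{prop:exist} and \ref{prop:frob}, the threshold $a_0$ and the implied constants are read off from finitely many exact sequences and globally generated bundles over $\CC$. They depend only on $\iota$, and not on $R$. The same constants work for $k=\CC$ and for almost all $k_\nu$, simultaneously for all $\bz$.

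\begin{proposition}\label{prop:exist}
There is $a_0$ such that the following holds if $a=a(\bz)\geq a_0$. The stability condition $\tau_\PP^\bz$ restricts along $\iota_*$ to a stability condition $\tau_X^\bz$. For $\Omega=\sum z_j\iota^*h_j$, there is a unique stability condition $\sigma_X^\bz$ with central charge $Z_\Omega$ at distance $\leq1/16$ from $\tau_X^\bz$. It is continuous in $\bz$, skyscraper sheaves are stable of phase $0$, and
\[
d(\sigma_X^\bz,\tau_X^\bz)=O(1/a),\qquad \tfrac12m_\tau\leq m_\sigma\leq2m_\tau .
\]
\end{proposition}

\begin{proof}
We increase $a_0\geq1$ as needed. Resolve $\iota_*\cO_X$ by $\cO_\PP$ in degree $0$ and by sums of line bundles $\cO(d)$ in negative degrees. Then \eqref{eq:twist} gives $\lambda^-(\iota_*\cO_X)=0$ for large $a$, so $\tau_X^\bz$ exists by \ref{F:pol}. This is Li's argument \cite[Theorem~6.5]{Li26}. The estimates \eqref{eq:twist} hold for $\tau^\bz_X$, whose central charge is
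\[
Z(\cF)=\int_Xe^{-\Omega}\td(N_{X/\PP})^{-1}\ch(\cF).
\]

\noindent\textbf{Claim:} For a fixed vector bundle $V$ of rank $v$ and all $\tau_X^\bz$-semistable $\cF$,
\[
m(\cF\otimes V)\leq(v+O(1/a))\,|Z(\cF)|,\qquad Z(\cF\otimes V)=(v+O(1/a))\,Z(\cF).
\]

Suppose that $W$ is a globally generated bundle with $\det W=L^s$. It is generated by $\rk W+n$ general sections, with kernel $M$ of rank $n$, and $M\otimes L^s\simeq\bigwedge^{n-1}M^\vee$ is globally generated. Choose $c$ with $L^{-1}(c)$ globally generated. Then $M(cs)$ is globally generated with determinant $(L^{-1}(nc))^s$. The process can thus be repeated, with integers $c$ that do not depend on $s$.

Start from $W=V(c_0)^{\oplus s}$, with $V(c_0)$ globally generated. We find that $V^{\oplus s}$ is a summand of a complex with $\cO(-c_0)^{\oplus(vs+n)}$ in degree $0$ and $n$ further terms $\cO(d_l)^{\oplus2n}$, where $d_l=O(s)$. For $s=\lceil a\rceil$, \ref{F:mass} and \eqref{eq:twist} give
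\[
s\cdot m(\cF\otimes V)\leq\bigl((vs+n)e^{N|c_0|/a}+O(1)\bigr)|Z(\cF)|,
\]
which is the first assertion. Apply it also to the kernel of $\cO(-c_0)^{\oplus(v+n)}\to V$. With \eqref{eq:twist}, this shows that $\xi=Z(\cF\otimes V)/Z(\cF)$ satisfies $v-O(1/a)\leq\Re\xi\leq|\xi|\leq v+O(1/a)$. Since $\arg\xi=O(1/a)$ by \eqref{eq:bundle}, the claim follows.

Using Adams operations, write $\td(N_{X/\PP})=\sum c_\alpha\ch(V_\alpha)$, where $c_\alpha\in\QQ$ and the $V_\alpha$ are tensor products of exterior powers of $N_{X/\PP}$, including $\cO_X$. By the mass bound, $\tau^\bz_X$ is supported on the lattice that records the numerical classes of all $\iota_*(\cF\otimes V_\alpha)$. For semistable $\cF$ we have
\[
Z_\Omega(\cF)=\sum c_\alpha Z(\cF\otimes V_\alpha)=(1+O(1/a))Z(\cF).
\]
Now \ref{F:def} gives existence, uniqueness and continuity of $\sigma_X^\bz$, and the bound on the distance. The comparison of masses follows from this bound, from $|Z_\Omega-Z|\leq O(1/a)m_\tau$, and from \ref{F:mass}.

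Finally, let $\cF_1,\dots,\cF_l$ be the $\sigma_X^\bz$-stable factors of $\cO_x$. Their $\tau^\bz_X$-phases lie in $[-1/8,1/8]$ and $\sum Z(\cF_i)=1$. So $\Re Z(\cF_i)>0$ and $m_\tau(\cF_i)\leq2$. By Lemma~\ref{lem:CN}(2), the polynomial $\bz'\mapsto Z_{\sum z'_jh_j}(\iota_*\cF_i)$ is bounded by $2e^N$ on the polydisc of radius $a/2$ around $\bz$. Its coefficients are rational with bounded denominators. For large $a$, Cauchy's estimate for the coefficients of top degree forces it to be constant. Then $Z(\cF_i)=\chi(\cF_i)$ is a positive integer, so $l=1$.
\end{proof}

The next result is the asymptotic form of descent. It concerns a single field $k$, and no uniformity in $k$ is asserted.

\begin{proposition}\label{prop:asymptotic}
Let $f\colon X\to Y$ be a finite morphism, and let $\iota\colon X\hookrightarrow\PP$ and $\iota'\colon Y\hookrightarrow\PP'$ be embeddings as above. Let $\bz$ and $\bw$ be tuples in $\HH$ with $\sum z_j\iota^*h_j\equiv f^*\sum w_j\iota'^*h'_j$. With respect to $\sigma_X^{t\bz}$ and $\sigma_Y^{t\bw}$, we have $\|f_*\|\to0$ as $t\to\infty$. If $f$ is surjective, then also $\|f^*\|\to0$.
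\end{proposition}

\begin{proof}
Put $g=\iota'f$ and consider the embedding $e=(\iota,g)\colon X\to\PP\times\PP'$. Fix $c$ so large that Proposition~\ref{prop:exist} applies to $e$ and $(c\bz,c\bw)$. For $c\leq u\leq t$, restrict
\[
\tau_{\PP\times\PP'}^{((t+c-u)\bz,\ u\bw)}
\]
along $e_*$. The restrictions are continuous in $u$, and by hypothesis their central charge does not depend on $u$. By \ref{F:def}, they all equal one stability condition $\rho_t$.

We show that $\|g_*\|\to0$ as a functor from $\rho_t$ to $\tau^{t\bw}_{\PP'}$, using the parameters $(c\bz,t\bw)$. By Lemma~\ref{lem:CN}(3), for $L\in\Pic(\PP)$ the functor $L\boxtimes-$ preserves semistability and adds a constant $\theta(L)$ to phases. This constant is independent of $t$. It tends to $0$ as all degrees of $L$ tend to $+\infty$, and to $-N$ as they tend to $-\infty$, where $N=\dim\PP$. The functor
\[
\Psi_d=\mathrm{pr}_{\PP'*}\bigl(-\otimes\mathrm{pr}_\PP^*\cO(-d)\bigr)
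\]
has left adjoint $\cO(d)\boxtimes-$ and right adjoint $\omega_\PP(d)[N]\boxtimes-$. Given $\eps>0$, we can therefore fix $d\gg0$ such that $\lambda^+(\Psi_d)\leq\eps$ and $\lambda^-(\Psi_{-d})\leq\eps$ for all $t$. For either sign,
\[
g_*\simeq\Psi_{\pm d}\circ e_*\circ\bigl(-\otimes\iota^*\cO(\pm d)\bigr).
\]
Since $g$ is finite, $g^*\cO(1)$ is ample. By Lemma~\ref{lem:CN}(2), $\|g^*\cO(1)\|=O(1/t)$ for $\rho_t$, so $\|\iota^*\cO(\pm d)\|\to0$ by \eqref{eq:bundle}. Hence $\limsup\|g_*\|\leq\eps$.

Exchanging the factors and using the parameters $(t\bz,c\bw)$, we get $\|\iota_*\|\to0$ from $\rho_t$ to $\tau_\PP^{t\bz}$. Thus $d(\rho_t,\tau_X^{t\bz})\to0$, and $\|f_*\|\to0$ from $\rho_t$ to $\tau_Y^{t\bw}$. The first assertion now follows from Proposition~\ref{prop:exist}, and the second from \eqref{eq:adj} and \eqref{eq:bundle}.
\end{proof}

\begin{definition}\label{def:large}
For each embedding $\iota$ of a complex variety $X$, fix $a_0(\iota)$ large enough for Propositions~\ref{prop:exist} and \ref{prop:frob}. A class $\Omega$ is \emph{large} if $\Omega=\sum z_j\iota^*h_j$ for some $\iota$ and some $\bz$ with $a(\bz)\geq a_0(\iota)$. We then put $\sigma_X^\Omega=\sigma_X^\bz$.
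\end{definition}

This does not depend on $(\iota,\bz)$. Indeed, for a second choice $(\iota',\bw)$, the set of $t\geq1$ with $\sigma_X^{t\bz}=\sigma_X^{t\bw}$ is open and closed by \ref{F:def}. It is nonempty by \ref{F:def} and Proposition~\ref{prop:asymptotic} for $f=\id$.

Every ample class $\omega$ is a positive combination of very ample classes that span $N^1(X)_\RR$. So every complexified ample class has the form $\sum z_j\iota^*h_j$ with $z_j\in\HH$, and $B+it\omega$ is large for $t\gg0$, uniformly in $B$.

\section*{Proof of Theorem~\ref{thm:nef} for nef tangent bundles}

We first check that semistability survives reduction. For Li's stability conditions, this is part of the relative theory in \cite{LLL26}. We give a direct argument for $\sigma^\bz_X$, based on the principle from \cite{HLR25} that mass-Hom bounds imply boundedness.

\begin{lemma}\label{lem:reduction}
Let $a(\bz)\geq a_0$ and $0\neq\cF\in\Db(X)$. With respect to $\sigma_X^\bz$ and $\sigma_{X_\nu}^\bz$, we have $\phi^\pm(\cF)=\phi^\pm(\cF_\nu)$ for almost all $\nu$.
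\end{lemma}

\begin{proof}
We treat $(X,\sigma_X^\bz)$ together with the stability conditions of Lemma~\ref{lem:CN} on $C^N$, where we take $\cO(1)=\cO(\sum D_i)$. Call a sequence $(\cG_\nu)$ of objects \emph{bounded} if its masses and phases are bounded on a member of the ultrafilter. By Proposition~\ref{prop:exist}, a sequence on $X$ is bounded if and only if $(\varpi^*\iota_*\cG_\nu)$ is.

\noindent\textbf{Claim:} The bounded sequences are exactly the reductions of objects over $\CC$.

The line bundles $\cO(d)$ classically generate $\Db(C^N)$. By Lemma~\ref{lem:CN}(3), they are semistable with mass and phase independent of $\nu$. So reductions are bounded, by \ref{F:mass}.

Conversely, let $(\cG_\nu)$ be bounded and fix $d$. On $C^N$, the spaces $H^*(\cG_\nu(d))$ have bounded dimension by Lemma~\ref{lem:CN}. They lie in a bounded range of degrees, by the bound on phases and Serre duality. The same holds on $X$, since $\cO_\PP$ is a summand of $\varpi_*\cO$. Now $\cO_\Delta$ is a summand of a bounded complex of sums of line bundles $\cO(d)\boxtimes\cO(d)$, and this persists for almost all $\nu$. Hence $\cG_\nu$ is a summand of an object built, by a bounded number of cones, from a fixed finite list of objects $\cO(d)[i]$. The pattern of cones is the same for almost all $\nu$. By \eqref{eq:ultra}, the maps defining the cones and the idempotent defining the summand lift to $\CC$. The lifted idempotent splits, which proves the claim.

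By Lemma~\ref{lem:CN}(4), masses of nonzero objects are bounded away from zero uniformly in $\nu$. So the HN filtrations of the $\cF_\nu$ have bounded length and bounded terms. By the claim and \eqref{eq:ultra}, they are the reductions of a filtration of $\cF$. The central charge of each factor is almost always constant, and hence so is its phase. Therefore
\[
\cP'(\phi)=\{\cG\mid\cG_\nu\text{ is semistable of phase }\phi\text{ for almost all }\nu\}\cup\{0\}
\]
is a slicing, compatible with the given central charge over $\CC$. We must show that it is the given slicing.

On $C^N$, Lemma~\ref{lem:CN}(2) gives the support property for $\cP'$, since the $Z_{\bz'}$ span $\Hom(\Lambda,\CC)$. So \ref{F:uniq} applies. This proves the lemma for $C^N$, and thus for $\tau_X^\bz$. On $X$, it follows that $\cP'$ is within $1/16$ of $\tau_X^\bz$, so it is the slicing of $\sigma_X^\bz$ by \ref{F:def}.
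\end{proof}

\begin{lemma}\label{lem:spread}
Let $\Phi$ be a functor from $(\cP,Z)$ to $(\cP',Z')$ with $\|\Phi\|<1/2$ and $Z'\circ\Phi\in\RR_{>0}Z$. Then for every $\cF\neq0$,
\[
\phi^-(\Phi\cF)\leq\phi^-(\cF)\leq\phi^+(\cF)\leq\phi^+(\Phi\cF).
\]
\end{lemma}

\begin{proof}
Let $\cF'\to\cF\to\cG$ be the triangle in which $\cG$ is the HN factor of least phase $\phi$. The phases of $\Phi\cG$ are at distance $<1/2$ from $\phi$, and $Z'(\Phi\cG)\in\RR_{>0}e^{i\pi\phi}$. So $\Phi\cG\notin\cP'(>\phi)$. As $\Phi\cF'[1]\in\cP'(>\phi)$, we get $\Phi\cF\notin\cP'(>\phi)$. The argument for $\phi^+$ is dual.
\end{proof}

\begin{proposition}\label{prop:frob}
Regard $\Fr_q^*$ as a functor from $\sigma^\bz_{X_\nu}$ to $\sigma_{X_\nu}^{q\bz}$, where $q$ is a power of $p=p_\nu$. There is $a_0$, depending only on $\iota$, with the following properties.
\begin{enumerate}
\item For almost all $\nu$, we have $\|\Fr_q^*\|\leq1/4$ for all $q$ and all $\bz$ with $a(\bz)\geq a_0$.
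\item Suppose that $T_X$ is nef, and let $\eps>0$. For almost all $\nu$, we have $\lambda^-(\Fr_q^*)\leq\eps$ for all such $q$ and $\bz$.
\end{enumerate}
\end{proposition}

\begin{proof}
We omit the index $\nu$. On $\PP$ and on $X$, the relative dualizing sheaf of $\Fr_q$ is $\omega^{1-q}$. At the parameter $q\bz$ we have $\|\cO(1)\|=O(1/qa)$, so $\|\omega^{1-q}\|=O(1/a)$ by \eqref{eq:bundle}, uniformly in $q$. On $\PP$, we have $\|\Fr_q^*\|=0$, and hence $\|\Fr_{q*}\|=O(1/a)$ by \eqref{eq:adj}. Since $\iota$ commutes with $\Fr_q$, the last bound holds on $X$ for the $\tau_X$, and so also for the $\sigma_X$. A second application of \eqref{eq:adj} proves (1).

For (2), first take $q=p$. We have $Z_{p\Omega}\circ\Fr_p^*=p^nZ_\Omega$, so (1) and Lemma~\ref{lem:spread} give
\[
\lambda^-(\Fr_p^*)=\lambda^+(\Fr_{p*})\leq\lambda^+(\Fr_p^*\Fr_{p*}).
\]
The right-hand side, and the tensor functors below, are measured with $\sigma_X^{p\bz}$. Put $\eta=\|\cO(1)\|$, so that $\eta\leq\kappa/pa$ with $\kappa$ depending only on $\iota$.

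For a vector bundle $V$, let $\mathrm T^jV$ be the degree $j$ part of the quotient of $\Sym V$ by the $p$-th powers of local sections of $V$. Filter the kernel $\cO_{X\times_{\Fr_p}X}$ of $\Fr_p^*\Fr_{p*}$ by powers of the ideal of the diagonal. The graded pieces are the bundles $\mathrm T^j(T_X^\vee)\simeq(\mathrm T^jT_X)^\vee$ on the diagonal, for $0\leq j\leq n(p-1)$; compare \cite{Sun08}. The bundle $\mathrm T^jT_X$ has a Koszul resolution with
\[
\Sym^{j-pi}T_X\otimes\Fr_p^*\textstyle\bigwedge^iT_X\quad\text{in degree }-i .
\]
By \eqref{eq:bundle}, $\|\Fr_p^*\bigwedge^iT_X\|=O(p\eta)=O(1/a)$. We choose $a_0$ so that this is at most $1$. For $i\geq1$, the loss of phase from this factor is then absorbed by the shift $[i]$. With $\ell_j=\lambda^-(\Sym^jT_X)$, we obtain
\begin{equation}\label{eq:sym}
\lambda^-(\Fr_p^*)\leq\max_{0\leq j\leq np}\ell_j .
\end{equation}

Let $\beta>0$. As $T_X$ is nef, there are positive integers $b,d$ with $d\leq\beta b$ such that $\cO_{\PP(T_X)}(b)\otimes\cO_X(d)$ is globally generated, say by $s$ sections. Here $\PP(T_X)$ parametrizes quotients. This remains true for almost all $\nu$. For $j\geq sb$, twist the Koszul complex of these sections by $\cO_{\PP(T_X)}(j)$ and push it forward. We get a left resolution of $\Sym^jT_X$ by sums of the bundles $(\Sym^{j-ib}T_X)(-id)$ with $1\leq i\leq s$. So
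\[
\ell_j\leq\max_{1\leq i\leq s}(\ell_{j-ib}+i\beta b\,\eta).
\]
For $j<sb$, \eqref{eq:bundle} gives $\ell_j\leq\kappa_\beta\eta$, with $\kappa_\beta$ independent of $\nu$ and $\bz$. By induction, $\ell_j\leq(\beta j+\kappa_\beta)\eta$ for all $j$. For almost all $\nu$ we have $p\geq\kappa_\beta/\beta$, and then \eqref{eq:sym} gives
\[
\lambda^-(\Fr_p^*)\leq(n+1)\kappa\beta/a .
\]
Summing this over the parameters $\bz,p\bz,p^2\bz,\dots$ yields $\lambda^-(\Fr_q^*)\leq2(n+1)\kappa\beta/a$ for every $q$. Neither $\kappa$ nor $a_0$ depends on $\beta$, so (2) follows.
\end{proof}

We can now compare two covers of the same variety.

\begin{proposition}\label{prop:compare}
Let $g\colon W\to Y$ and $f\colon X\to Y$ be finite surjections, with $T_W$ nef. Let $\Omega$ be a complexified ample class on $Y$ such that $g^*\Omega$ and $f^*\Omega$ are large. If $\cE\in\Db(Y)$ and $g^*\cE$ is $\sigma_W^{g^*\Omega}$-semistable of phase $\phi$, then $f^*\cE$ is $\sigma_X^{f^*\Omega}$-semistable of phase $\phi$.
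\end{proposition}

\begin{proof}
Choose embeddings and parameters that exhibit $g^*\Omega$ and $f^*\Omega$ as large. Choose also an embedding of $Y$ and parameters in $\HH$ that represent $\Omega$. Take $R$ so that the embeddings, $f$ and $g$ are defined over it. Their reductions are then defined over $\FF_{p_\nu}$ and commute with Frobenius.

Let $0<\eps<1/4$. Choose $\nu$ such that Lemma~\ref{lem:reduction} holds for $g^*\cE$ and $f^*\cE$, Proposition~\ref{prop:frob}(1) holds for $X$ and $W$, Proposition~\ref{prop:frob}(2) holds for $W$, and Proposition~\ref{prop:asymptotic} applies to $f_\nu$ and $g_\nu$. Keeping $\nu$ fixed, choose a power $q$ of $p_\nu$ so large that $\|f_\nu^*\|\leq\eps$ and $\|g_\nu^*\|\leq\eps$ when all parameters are multiplied by $q$.

The object $g_\nu^*\cE_\nu$ is semistable of phase $\phi$. By Proposition~\ref{prop:frob}, the phases of
\[
g_\nu^*\Fr_q^*\cE_\nu\simeq\Fr_q^*g_\nu^*\cE_\nu
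\]
lie in $[\phi-\eps,\phi+\frac14]$. By Lemma~\ref{lem:spread} for $g_\nu^*$, so do those of $\Fr_q^*\cE_\nu$. The phases of $f_\nu^*\Fr_q^*\cE_\nu\simeq\Fr_q^*f_\nu^*\cE_\nu$ therefore lie in $[\phi-2\eps,\phi+\frac12]$. By Lemma~\ref{lem:spread} for $\Fr_q^*$ on $X_\nu$, so do those of $f_\nu^*\cE_\nu$, and hence those of $f^*\cE$.

Letting $\eps\to0$ gives $f^*\cE\in\cP[\phi,\phi+\frac12]$. On the other hand,
\[
Z_{f^*\Omega}(f^*\cE)=\frac{\deg f}{\deg g}\,Z_{g^*\Omega}(g^*\cE)\in\RR_{>0}\,e^{i\pi\phi}.
\]
So $f^*\cE$ has no HN factor of phase $>\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nef}(1)]
By Proposition~\ref{prop:compare} with $g=\id_Y$, the functor $f^*$ preserves semistability and phases. Being conservative, it takes HN filtrations to HN filtrations, and so it also reflects semistability.
\end{proof}

\section*{Proofs of the remaining statements}

Let $A$ be an abelian variety and let $\Omega$ be any complexified ample class on $A$. Choose $l$ such that $[l]^*\Omega=l^2\Omega$ is large, and define $\sigma_A^\Omega$ to be the descent of $\sigma_A^{l^2\Omega}$ along $[l]$. Comparing two choices $l,l'$ with $ll'$ by Theorem~\ref{thm:nef}(1), we see that this is independent of $l$. On a power of an elliptic curve, \ref{F:uniq} identifies Liu's stability conditions with members of this family.

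\begin{proof}[Proof of Theorems~\ref{thm:abelian}(2) and \ref{thm:nef}(2)]
By \cite{DHP08}, a smooth finite image $Y$ of an abelian variety has a finite \'etale cover $e\colon Y'=A'\times\PP\to Y$, with $A'$ abelian and $\PP$ a product of projective spaces. Connected \'etale covers of $Y'$ have the same form, so we may assume that $e$ is Galois. Put
\[
W=A'\times C^N,\qquad u=(\id\times\varpi)\circ[l]\colon W\to Y',
\]
with $l$ chosen so that $\Omega_W=u^*e^*\Omega$ is large. The Galois group of $\varpi$ acts by group automorphisms, so $u$ is Galois as well.

By Theorem~\ref{thm:nef}(1), applied to automorphisms of $W$, the stability condition $\sigma_W^{\Omega_W}$ is invariant under the Galois group of $u$. By Theorem~\ref{thm:abelian}(1), it descends to a stability condition $\sigma'$ on $Y'$. If $\gamma$ is a deck transformation of $e$, then Proposition~\ref{prop:compare} for the covers $u$ and $\gamma u$ shows that $\gamma^*$ preserves $\sigma'$. As $e$ is unramified, $\sigma'$ descends to $Y$ by Proposition~\ref{prop:galois}. Call the result $\sigma_Y^\Omega$.

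Now let $f\colon X\to Y$ be any finite surjection with $f^*\Omega$ large. Proposition~\ref{prop:compare} with $g=eu$ shows that $f^*$ preserves semistability and phases, so $\sigma_X^{f^*\Omega}$ descends to $\sigma_Y^\Omega$. This is Theorem~\ref{thm:nef}(2). The case $f=\id$ shows that the notation agrees with Definition~\ref{def:large}. For $f\colon A\to Y$ with $A$ abelian, apply the same statement to $f\circ[l']$ with $l'\gg0$. By the definition of $\sigma_A^{f^*\Omega}$, this proves Theorem~\ref{thm:abelian}(2).
\end{proof}

For the corollary we need an obstruction to descent.

\begin{lemma}\label{lem:obstruction}
Let $f\colon X\to Y$ be a finite surjection such that $\omega_f$ is not nef, and let $\Omega$ be a complexified ample class on $Y$. Then $\sigma_X^{tf^*\Omega}$ does not descend for $t\gg0$.
\end{lemma}

\begin{proof}
Choose a finite map $u\colon\Sigma\to X$ from a curve of positive genus with $\deg u^*\omega_f<0$. By \ref{F:uniq}, $\sigma_\Sigma^{tu^*f^*\Omega}$ is slope stability. The phase of a line bundle on $\Sigma$ thus tends to $-1$ or $0$ as its degree tends to $-\infty$ or $+\infty$. For $t\gg0$, we have $\|u_*\|<1/4$ by Proposition~\ref{prop:asymptotic}. So there are $\cF=u_*L$ and $l>0$ with
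\[
\cF\in\cP(<-\tfrac12),\qquad\cF\otimes\omega_f^{-l}\in\cP(>-\tfrac12).
\]
If descent holds, then $\lambda^+(f^*f_*)=0$, so $(f^*f_*)^l\cF\in\cP(<-\frac12)$. But for each sheaf $\cG$, the unit of $f_*\dashv f^!$ gives an injection $\cG\otimes\omega_f^{-1}\hookrightarrow f^*f_*\cG$. As $f^*f_*$ is exact on sheaves, we get an injection $\cF\otimes\omega_f^{-l}\hookrightarrow(f^*f_*)^l\cF$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
In genus $0$ we have $\Sym^nC=\PP^n$, and Theorem~\ref{thm:nef} applies. Genus $1$ is covered by Theorem~\ref{thm:abelian}. In genus $g\geq2$, the ramification divisor is the sum of the big diagonals. Its degree on the small diagonal is $\binom n2(2-2g)<0$, so Lemma~\ref{lem:obstruction} applies.
\end{proof}

\begin{thebibliography}{GRRZ26}

\bibitem[BMS16]{BMS16} A.~Bayer, E.~Macr\`i and P.~Stellari, \emph{The space of stability conditions on abelian threefolds, and on some Calabi--Yau threefolds}, Invent. Math. \textbf{206} (2016).

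\bibitem[Bri07]{Bri07} T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. \textbf{166} (2007).

\bibitem[Bri08]{Bri08} T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. \textbf{141} (2008).

\bibitem[CF26]{CF26} Y.~Cheng and S.~Feyzbakhsh, \emph{Stability conditions on threefolds}, arXiv:2607.04788.

\bibitem[Che25]{Che25} Y.~Cheng, \emph{Bridgeland stability conditions on some higher-dimensional Calabi--Yau manifolds and generalized Kummer varieties}, arXiv:2510.22432.

\bibitem[Che26a]{Che26a} Y.~Cheng, \emph{A note on stability conditions on projective spaces}, arXiv:2607.05344.

\bibitem[Che26b]{Che26b} Y.~Cheng, \emph{A remark on the full support property}, arXiv:2608.14540.

\bibitem[DHP08]{DHP08} J.-P.~Demailly, J.-M.~Hwang and T.~Peternell, \emph{Compact manifolds covered by a torus}, J. Geom. Anal. \textbf{18} (2008).

\bibitem[FLZ22]{FLZ22} L.~Fu, C.~Li and X.~Zhao, \emph{Stability manifolds of varieties with finite Albanese morphisms}, Trans. Amer. Math. Soc. \textbf{375} (2022).

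\bibitem[GRRZ26]{GRRZ26} F.~Giovenzana, A.-A.~Robotis, F.~Rota and V.~Zuliani, \emph{Stability conditions supported on Lefschetz classes}, arXiv:2608.16013.

\bibitem[HLR25]{HLR25} D.~Halpern-Leistner and A.-A.~Robotis, \emph{The space of augmented stability conditions}, preprint, 2025.

\bibitem[HP24]{HP24} J.~Hotchkiss and A.~Perry, \emph{The period-index conjecture for abelian threefolds and Donaldson--Thomas theory}, arXiv:2405.03315.

\bibitem[Ike21]{Ike21} A.~Ikeda, \emph{Mass growth of objects and categorical entropy}, Nagoya Math. J. \textbf{244} (2021).

\bibitem[Li26]{Li26} C.~Li, \emph{A remark on stability conditions on smooth projective varieties}, arXiv:2601.22994.

\bibitem[Liu21]{Liu21} Y.~Liu, \emph{Stability conditions on product varieties}, J. Reine Angew. Math. \textbf{770} (2021).

\bibitem[LLL+26]{LLL26} C.~Li, Zhiyu Liu, Ziqi Liu, E.~Macr\`i, A.~Perry, P.~Stellari and X.~Zhao, \emph{Stability conditions and moduli spaces on projective families}, arXiv:2607.28411.

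\bibitem[LLPZ26]{LLPZ26} C.~Li, Zhiyu Liu, A.~Perry and X.~Zhao, \emph{Generalized Bogomolov--Gieseker inequalities via Frobenius}, arXiv:2610.18595.

\bibitem[LMP+25]{LMP25} C.~Li, E.~Macr\`i, A.~Perry, P.~Stellari and X.~Zhao, \emph{Stability conditions on products of curves and Hilbert schemes of surfaces}, arXiv:2512.14207.

\bibitem[MMS09]{MMS09} E.~Macr\`i, S.~Mehrotra and P.~Stellari, \emph{Inducing stability conditions}, J. Algebraic Geom. \textbf{18} (2009).

\bibitem[MR83]{MR83} V.~B.~Mehta and A.~Ramanathan, \emph{Homogeneous bundles in characteristic $p$}, Lecture Notes in Math. \textbf{997}, Springer, 1983.

\bibitem[Nev08]{Nev08} T.~Nevins, \emph{Descent of coherent sheaves and complexes to geometric invariant theory quotients}, J. Algebra \textbf{320} (2008).

\bibitem[OAI26]{OAI26} OpenAI, \emph{Prescribed large-volume charges on threefolds with trivial canonical bundle}, preprint, September 2026, \texttt{github.com/openai/math}.

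\bibitem[Pol07]{Pol07} A.~Polishchuk, \emph{Constant families of $t$-structures on derived categories of coherent sheaves}, Mosc. Math. J. \textbf{7} (2007).

\bibitem[Sun08]{Sun08} X.~Sun, \emph{Direct images of bundles under Frobenius morphism}, Invent. Math. \textbf{173} (2008).

\bibitem[Sun20]{Sun20} H.~M.~Sun, \emph{Stability conditions on threefolds with vanishing Chern classes}, arXiv:2006.00756.

\end{thebibliography}

\end{document}
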